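# Existence, radiation tails, and instability of three-dimensional vortex solitons in self-defocusing media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the bi-dispersive defocusing nonlinear Schrödinger equation has three-dimensional vortex solitons that are dark in the transverse plane and bright in time. For vorticities $|m|=1,2,3$ they form an infinite-dimensional family. For every $m\ne0$, each such soliton with a real profile that is even in time approaches its background exactly at the rate $\rho^{-1/2}$, so none is free of radiation. Each is also linearly and nonlinearly unstable.

A dark vortex soliton is a hole in a uniform wave field, around which the phase winds by $2\pi m$. Such states of the two-dimensional (2D) defocusing nonlinear Schrödinger (NLS) equation originate in the theory of superfluids [1] and were later observed in optics [2]. Their profile solves an ordinary differential equation. It rises monotonically with the radius $\rho$ and approaches the background as $\rho^{-2}$ [3].

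Much less is known when normal dispersion supplies a third dimension, because the stationary equation is then hyperbolic. Fully localized solitary waves do not exist [4]. Non-localized ones include nonlinear X waves [5] and the 2D standing waves constructed in Refs. [6,7]. Bright soliton stripes are transversely unstable [8,9]. Efremidis, Hizanidis, Malomed, and Di Trapani [10] proposed a 3D vortex that is dark in space and bright in time. They obtained it numerically from a Hartree approximation, treated it as a localized deformation of the bright soliton, and reported stable propagation for $m=1,2$. To our knowledge, its existence has not been proved.

Here we prove existence for a range of $m$ that includes both simulated cases. We also show that the solutions are not isolated, always radiate, and are unstable. We regard $\rho$ as an evolution variable, which gives a focusing Klein–Gordon equation with friction $1/\rho$. The dynamics of that equation with stronger friction was studied in Refs. [11,12]. The main new ingredients are an energy bound that excludes splitting into several bright solitons, and a Bessel-function identity that excludes radiation-free vortices. No numerical computation is used.

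The model is
$$i\psi_z+\tfrac12(\nabla_\perp^2\psi-\psi_{tt})-|\psi|^2\psi=0.\tag1$$
By scaling and reflection we may take $\psi=u(\rho,t)e^{im\phi-iz/2}$ with $m\ge1$. For real $u$,
$$u''+\rho^{-1}u'-m^2\rho^{-2}u+N(u)=0,\qquad N(u)=-u_{tt}+u-2u^3.\tag2$$
Primes denote $\partial_\rho$. The norm $\|\cdot\|$ and the product $\langle\cdot,\cdot\rangle$ are those of $L^2(\mathbb R_t)$, and $\|(g,h)\|_*^2=\|g\|_{H^1}^2+\|h\|^2$. The positive constants $C$ and $\nu$ may change from line to line.

The background is $Q=\operatorname{sech}t$, on which the energy
$$E(\rho)=\tfrac12\int(u'^2+u_t^2+u^2-u^4)\,dt$$
equals $2/3$. The operator $L=-\partial_t^2+1-6Q^2$ has the eigenvalue $-3$, with normalized even eigenfunction $Y$, and the eigenvalue $0$, with odd eigenfunction $Q_t$. The rest of its spectrum is $[1,\infty)$.

We call a solution of Eq. (2) *regular* if it is real and even in $t$, and $ue^{im\phi}$ is a smooth function of $(x,y)\in\mathbb R^2$ with values in every $H^k(\mathbb R_t)$. A *vortex soliton* is a regular solution with $\|(u-Q,u')\|_*\to0$ as $\rho\to\infty$.

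Let $f$ be the planar vortex, $f''+f'/\rho-m^2f/\rho^2+f-f^3=0$. It is known [3] that $f'>0$, that $f/\rho^m$ is smooth, even, and positive, and that $1-f=O(\rho^{-2})$ and $f'=O(\rho^{-3})$ at infinity. We replace the Hartree product by the exact substitution $u=fw/\sqrt2$, a device familiar from Ginzburg–Landau theory [13]. With $s=f^2$ and $G=\rho f'/f$, it gives
$$w''+\Gamma w'-w_{tt}+s(w-w^3)=0,\qquad \Gamma=\frac{(\rho s)'}{\rho s}=\frac{1+2G}{\rho}.\tag3$$
On the axis we prescribe $w=c(t)$ and $w'=0$, and we call $c$ the *core profile*.

Since $\Gamma>0$, the flow of $w''+\Gamma w'-w_{tt}+w=0$ does not increase $H^{k+1}\times H^k$ norms. The usual contraction argument therefore gives a unique local solution of Eq. (3), which depends continuously on $c$. It continues, with all Sobolev norms finite, while $\|(w,w')\|_*$ stays bounded. The identity $\rho sw'=\int_0^\rho\rho s[w_{tt}-s(w-w^3)]\,d\rho$ shows inductively that $w$ is smooth and even in $\rho$. Regular solutions are thus the global solutions of this initial-value problem with even $c\in\bigcap_kH^k$.

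**Theorem 1.** *Let $q\ne0$ be a real, even Schwartz function.*

*(a) For every $m\ge1$, some core profile $\lambda q$ generates a regular solution with $\|(u,u')\|_*$ bounded and $E\to2n/3$, where $n\ge1$ is an integer.*

*(b) Let $m\le3$, and suppose that*
$$A=\|q\|^2-\tfrac{16}{9}\|q_t\|^2>0,\qquad B=\int|q|^{4/3}dt,\qquad B^3<\tfrac{32}{3}A^2.\tag4$$
*Then some core profile $\lambda q$ generates a vortex soliton.*

The function equal to $\cos^3(t/4)$ on $|t|\le2\pi$ and to zero elsewhere has $A=\pi$ and $B=3\pi/2$. It satisfies (4) because $81\pi<256$, and so do its smooth approximations. Hence (4) holds on a nonempty open set of shapes, and the family is infinite-dimensional at a fixed propagation constant.

**Theorem 2.** *For every $m\ge1$ and every vortex soliton, $\rho(E-2/3)$ has a strictly positive limit, and*
$$\nu\rho^{-1/2}\le\|(u-Q,u')\|_*\le C\rho^{-1/2}\quad\text{for large }\rho.$$

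**Theorem 3.** *For every $m\ge1$ and every vortex soliton, the linearized flow of Eq. (1) has norm at least $\nu e^{z/4}$ on $H^2(\mathbb R^3)$. Moreover, there is $\epsilon_0>0$ such that some arbitrarily small perturbations reach $H^2$ norm $\epsilon_0$ under the full Eq. (1).*

We begin with the behavior far from the axis. The maximum principle gives, for any bounded function $a$ and $\ell>0$,
$$|a(\rho+\ell)|\le e^{-\sqrt3\,\ell}|a(\rho)|+\tfrac13\sup_{[\rho,\infty)}|a''-3a|.\tag5$$
We also use the concentration-compactness decomposition [14]. If $u_j$ is bounded in $H^1(\mathbb R)$ and $N(u_j)\to0$ in $H^{-1}$, then a subsequence is, up to $o(1)$ in $H^1$, a sum of $n\ge0$ translates of $\pm Q$ whose mutual distances diverge.

**Lemma.** *If $u$ is regular and $\|(u,u')\|_*$ is bounded, then $E\to2n/3$ for an integer $n\ge0$. If $n=0$, then $(u,u')\to0$ along a sequence of radii. If $n=1$, then $u$ or $-u$ is a vortex soliton, and $d=\min_\pm\|(u\mp Q,u')\|_*$ is $O(\rho^{-1/2})$.*

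To prove this, set $\mathcal H=E-\frac23-\frac{m^2}{2\rho^2}(\|u\|^2-2)$. Equation (2) gives
$$\mathcal H'=-\|u'\|^2/\rho+O(\rho^{-3}).\tag6$$
Following Ref. [15], let $\Phi_0=\epsilon\langle N(u),u'\rangle_{H^{-1}}$ and $D=\|u'\|^2+\|N(u)\|_{H^{-1}}^2$. The operator $(1-\partial_t^2)^{-1}(-\partial_t^2+1-6u^2)$ is uniformly bounded on $L^2$. For small fixed $\epsilon$ we therefore have
$$\Phi_0'\le\|u'\|^2-\nu D+C\rho^{-2}.\tag7$$
Hence $(\mathcal H+\Phi_0/\rho)'\le-\nu D/\rho+C\rho^{-2}$. It follows that $E$ converges and that $D\to0$ along a sequence. The decomposition gives the first two assertions.

Now let $n=1$, so that $\mathcal H\to0$ and, by (6), $\mathcal H\ge-C\rho^{-2}$. Evenness forces the single translate in the decomposition to be centered. Since $L$ is invertible on even functions, it follows that $D\ge\nu d^2$ for large $\rho$.

Where $d\le\delta$, with $\delta$ small and fixed, write $\pm u=Q+v$ and $a=\langle v,Y\rangle$. Then
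$$v''+Lv=O(d^2+d/\rho+\rho^{-2})\ \text{ in }L^2,\qquad
\mathcal H=\tfrac12\|v'\|^2+\tfrac12\langle Lv,v\rangle+O(d^3+\rho^{-2}),$$
and the spectrum of $L$ gives
$$d^2\le C(|\mathcal H|+a^2+\rho^{-2}).\tag8$$
For $\Phi_1=\frac12\langle v,v'\rangle-aa'$, these relations and (6) yield
$$(\rho\mathcal H+\Phi_1)'\le-3a^2+C(d^3+\rho^{-2})\le-2a^2+C|\mathcal H|^{3/2}+C\rho^{-2}.\tag9$$

Fix $\delta_1\ll\delta$. For large $\rho$, Eqs. (6)–(9) give $(\rho\mathcal H+\Phi_0)'\le-\nu d^2$ where $d\ge\delta_1$, and $(\rho\mathcal H+\Phi_1)'\le-\nu d^2$ where $\delta_1\le d\le\delta$. In these regions also $|\Phi_i|\le Cd^2$ and $|d'|\le Cd$. None of these constants depends on $\delta_1$.

Choose a cutoff $\chi(d)$ that falls from $1$ at $\delta_1$ to $0$ at $\delta$, with $|d\,\partial_d\chi|\le2/\ln(\delta/\delta_1)$. For small $\delta_1$ the cutoff error is absorbed, and $\Lambda=\rho\mathcal H+\chi\Phi_1+(1-\chi)\Phi_0$ satisfies
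$$\Lambda'\le C|\mathcal H|^{3/2}+C\rho^{-2}-\nu\delta_1^2\,\mathbf 1_{\{d\ge\delta_1\}}.\tag{10}$$
Add a constant so that $\Lambda\ge\max(1,\rho|\mathcal H|)$. Since $\mathcal H\to0$, eventually $\Lambda'\le\Lambda/(4\rho)$, and so $\mathcal H=O(\rho^{-3/4})$. The positive terms in (10) are then integrable. Thus $\mathcal H=O(1/\rho)$, and the set $\{d\ge\delta_1\}$ has finite measure. As $d$ is Lipschitz and $\delta_1$ is arbitrarily small, $d\to0$.

Finally, let $\bar d(\rho)=\sup_{[\rho,\infty)}d$. For a large fixed $\ell$, Eqs. (5) and (8) give $\bar d(\rho+\ell)\le\frac12\bar d(\rho)+C\rho^{-1/2}$ at large $\rho$. This proves the Lemma.

We now construct the vortices by shooting from the axis. With $p(w)=w^2-w^4/2$, define
$$\mathcal F=\frac12\int\Big[\frac{w'^2+w_t^2}{s}+p(w)\Big]dt.$$
The substitution (3) makes this quantity monotone:
$$\mathcal F'=-\frac\Gamma s\|w'\|^2-\frac{s'}{2s^2}\big(\|w'\|^2+\|w_t\|^2\big)\le-\frac{\|w'\|^2}{\rho}.\tag{11}$$
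Call $c$ *supercritical* if $\mathcal F$ takes a negative value. Such profiles form an open set.

Every other profile gives a global bounded solution, by an argument of the type used in Ref. [16]. Fix a small $\rho_0>0$. Since $\mathcal F\ge0$, Eq. (11) gives $\|w\|\le C(1+\rho)$. The inequalities $\mathcal F\le\mathcal F(\rho_0)$ and $\int w^4dt\le\|w\|^3\|w_t\|$ bound $\|(w,w')\|_*$ in terms of $\|w\|$, so the solution is global. Next, $M=\|w\|^2$ obeys
$$M''+\Gamma M'=6\|w'\|^2+2\|w_t\|^2+2sM-8s\mathcal F\ge2s\,[M-4\mathcal F(\rho_0)].$$
If $M$ were unbounded, then at some large radius we would have $M>4\mathcal F(\rho_0)$ and $M'>0$. From there $M$ would grow exponentially, contradicting the linear bound on $\|w\|$. The Lemma therefore applies, and $\mathcal F$ decreases to $2\lim E=4n/3$.

The profiles with $n=0$ also form an open set, which contains $c=0$. Indeed, for $\rho\ge1$ and small $(w,w')$, the quantity $\mathcal F$ is comparable to $\|(w,w')\|_*^2$. Sufficient smallness at one such radius therefore persists and forces $n=0$. Conversely, $n=0$ implies this smallness by the Lemma.

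The key estimate bounds $\mathcal F$ in terms of the core profile alone. Fix $\rho_1$, and put
$$s_1=s(\rho_1),\qquad \tau_0=\frac12\int_0^{\rho_1}\frac{s_1-s}{\Gamma}\,d\rho.$$
Integrating $(s\mathcal F)'$ from the axis gives
$$2s_1\mathcal F(\rho_1)=\|c_t\|^2+\int dt\int_0^{\rho_1}\big[s'p(w)-2\Gamma w'^2\big]d\rho.$$
At each $t$, the Cauchy–Schwarz inequality gives $(w-c)^2\le\int_0^\rho\Gamma^{-1}\int_0^{\rho_1}\Gamma w'^2$. Multiplying by $s'$ and integrating, we obtain
$$\int_0^{\rho_1}s'(w-c)^2d\rho\le2\tau_0\int_0^{\rho_1}\Gamma w'^2d\rho.$$
For $0<\tau\le1$ we also have
$$p(w)-\frac{(w-c)^2}{\tau}\le-\frac{w^4}{2}+\frac{2wc-c^2}{\tau}\le\frac32\Big|\frac c\tau\Big|^{4/3}-\frac{c^2}{\tau}.$$
Consequently, whenever $\tau_0\le\tau\le1$,
$$2\mathcal F(\rho_1)\le\frac{\|c_t\|^2}{s_1}-\frac{\|c\|^2}{\tau}+\frac{3}{2\tau^{4/3}}\int|c|^{4/3}dt.\tag{12}$$

Take $\rho_1$ small and $\tau=s_1\rho_1^2/4$, which is at least $\tau_0$ because $\Gamma\ge1/\rho$. For $c=\lambda q$, the coefficient of $\lambda^2$ in (12) is then negative, so large $\lambda$ is supercritical. The connected ray $\{\lambda q:\lambda\ge0\}$ thus meets both of the disjoint open sets. It must contain a point outside both, and at that point $n\ge1$. This proves Theorem 1(a).

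To force $n=1$ we need two facts about the planar vortex. With $\partial=\rho\,\partial_\rho$, its equation reads
$$\partial G=m^2-G^2-\rho^2(1-s),\qquad \partial s=2Gs.\tag{13}$$

The first fact is $G\ge1-s$. The function $G+s-1$ equals $m-1\ge0$ on the axis and tends to $0$ at infinity. At a negative minimum we would have $\rho^2(1-s)=m^2-G^2+2Gs$ and $1-s-Gs>G(1-s)$. Then
$$\partial^2(G+s)=8G^2s-4Gs^2-2\rho^2(1-s-Gs)<2G\big[(G+s)^2-3s^2-m^2\big]<0,$$
which is impossible at a minimum.

The second fact is the Pohozaev identity $[\frac12\rho^2(1-s)^2+s(m^2-G^2)]'=\rho(1-s)^2$, which follows from (13). Put $X=1-s$ and let $s(\rho_2)=3/4$. Then
$$\int_0^{\rho_2}\big(X^2-\tfrac1{16}\big)\rho\,d\rho\le\tfrac34m^2.\tag{14}$$

Choose $s_1=9/16$. For $X\ge7/16$ and $h=X-\frac12$,
$$8\big(X^2-\tfrac1{16}\big)(1+2X)-27\big(X-\tfrac7{16}\big)=\tfrac{21}{16}-8h+(32+16h)h^2\ge\tfrac{21}{16}-8h+31h^2>0.$$
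Together with $G\ge X$ and (14), this gives
$$\tau_0\le\frac12\int_0^{\rho_1}\frac{X-7/16}{1+2X}\,\rho\,d\rho\le\frac4{27}\cdot\frac34m^2=\frac{m^2}9.$$
For $m\le3$ we may therefore set $\tau=1$ in (12). Under condition (4),
$$\frac{8n}{3}\le2\mathcal F(\rho_1)\le\frac32B\lambda^{4/3}-A\lambda^2\le\frac{B^3}{2A^2}<\frac{16}3.$$
Hence $n=1$. By the Lemma, $\lambda q$ or $-\lambda q$ generates a vortex soliton, which proves Theorem 1(b).

We turn to the radiation tail. The plan is to show that a vortex without a tail would decay in $t$ almost as fast as $Q$, uniformly in $\rho$, and that this is incompatible with regularity on the axis.

First we build a radiation-free far field by truncated Borel summation [17]. For $0\le\kappa<1$, let $Z_\kappa$ be the Banach algebra of even functions $g$ with $g\cosh\kappa t\in H^1$. For $0\le\sigma\le3/2$, the operator $L+\sigma^2$ is invertible on even functions, because $\sigma^2<3$. Its inverse is uniformly bounded on $Z_\kappa$, as follows from
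$$(L+\sigma^2)^{-1}=R_0+6R_0Q^2(L+\sigma^2)^{-1},\qquad R_0=(1+\sigma^2-\partial_t^2)^{-1}.$$
On $0\le\sigma\le3/2$, consider the Borel transform of Eq. (2),
$$(L+\sigma^2)b=m^2\sigma Q+1*(\sigma b)+m^2\sigma*b+6Q\,b*b+2\,b*b*b,$$
where $*$ is convolution over $[0,\sigma]$. In the norm $\int_0^{3/2}e^{-\rho\sigma}\|b\|_{Z_\kappa}d\sigma$, convolution is bounded uniformly in $\rho$. The functions $1$ and $\sigma$ have size at most $\rho^{-1}$ and $\rho^{-2}$. For every large $\rho$, the equation is therefore a contraction on a ball of radius $C_\kappa\rho^{-2}$. Its Picard iterates depend on neither $\rho$ nor $\kappa$.

Set $W=Q+\int_0^{3/2}e^{-\rho\sigma}b\,d\sigma$. In every $Z_\kappa$,
$$W-Q=O(\rho^{-2}),\qquad W'=O(\rho^{-3}).\tag{15}$$
Moreover, $W$ solves Eq. (2) up to an error $O(e^{-3\rho/2})$ in $Z_\kappa$, which comes from the parts of the convolutions with $\sigma>3/2$.

Let $u$ be a vortex soliton. Put $r=u-W$, $\varepsilon=\|(r,r')\|_*$, and now $a=\langle r,Y\rangle$. The Lemma gives $\varepsilon=O(\rho^{-1/2})$, and in $L^2$
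$$r''+r'/\rho+Lr=6Qr^2+2r^3+O(\rho^{-2}\varepsilon+e^{-3\rho/2}).$$
Define
$$\mathcal K=\tfrac12\|r'\|^2+\tfrac12\langle Lr,r\rangle-\int\big(2Qr^3+\tfrac12r^4\big)dt+\frac{\langle r,r'\rangle}{2\rho}.$$
Direct differentiation and the spectrum of $L$ give
$$(\rho\mathcal K)'=O\big(\varepsilon^3+\varepsilon^2/\rho+\rho e^{-3\rho/2}\varepsilon\big),\tag{16}$$
$$a''-3a=O\big(\rho^{-1/2}\varepsilon+e^{-3\rho/2}\big),\qquad \nu\mathcal K\le\varepsilon^2\le C(\mathcal K+a^2).\tag{17}$$
The right side of (16) is integrable, so $\rho\mathcal K$ has a limit $\mathcal R$. By (5), $a=O(1/\rho)$, and hence $\mathcal R\ge0$. Also $E-2/3=\mathcal K+o(1/\rho)$. Theorem 2 follows from (15) and (17) once we exclude $\mathcal R=0$.

Suppose that $\mathcal R=0$, and let $S(\rho)=\sup_{\varrho\ge\rho}\sqrt\varrho\,\varepsilon(\varrho)$. Integrating (16) from infinity gives
$$|\rho\mathcal K|\le C\rho^{-1/2}S^2+C\sqrt\rho\,e^{-3\rho/2}S.$$
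Combining this with (5) and (17), we find for large $\rho\ge\ell$ that
$$S(\rho+\ell)\le C\big(e^{-\sqrt3\,\ell}+\rho^{-1/4}\big)S(\rho)+C_\ell\sqrt\rho\,e^{-3\rho/2}.$$
For a large fixed $\ell$, the coefficient of $S(\rho)$ is eventually below $e^{-3\ell/2}$. Iteration gives $\varepsilon=O(e^{-5\rho/4})$.

Next we convert this decay in $\rho$ into decay in $t$. Let $\omega_j=e^{\kappa\min(|t|,j)}$ and $\varepsilon_j^2=\int\omega_j^2(r'^2+r_t^2+r^2)\,dt$. The remainder satisfies
$$r''+r'/\rho-r_{tt}+r=(6Q^2+o(1))\,r+O(e^{-3\rho/2}),$$
where the $o(1)$ is uniform in $t$ and the last term is measured in $Z_\kappa$. Since $|\partial_t\omega_j|\le\kappa\omega_j$ and $\omega_jQ^2\le C$, the energy estimate gives
$$\varepsilon_j'\ge-(\kappa+o(1))\varepsilon_j-Ce^{-5\rho/4},$$
uniformly in $j$. Because $e^\rho\varepsilon_j\to0$, integration from infinity yields $\varepsilon_j\le Ce^{-5\rho/4}$. Letting $j\to\infty$, we obtain for every $\kappa<1$ and large $\rho$
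$$\|e^{\kappa|t|}(u-Q)\|\le C_\kappa\rho^{-2},\qquad \|e^{\kappa|t|}u'\|\le C_\kappa\rho^{-3}.\tag{18}$$
The same weighted estimate, applied inward to Eq. (3), loses at most the factor $C\exp\int_\rho^1\Gamma=C'/(\rho s)$. Thus (18) holds for all $\rho\ge1$, and $\|e^{\kappa|t|}w'\|\le C_\kappa\rho^{-2m-1}$ for $\rho\le1$. Integrating,
$$\|e^{\kappa|t|}u\|\le C_\kappa\rho^{-m}\qquad(\rho\le1).\tag{19}$$

Now put $\xi=\sqrt{1-\kappa^2}$, $g=\int e^{\kappa t}u\,dt$, and $F=2\int e^{\kappa t}u^3dt$. Their limits at infinity are $g_\infty=\pi/\cos(\pi\kappa/2)$ and $F_\infty=\xi^2g_\infty$. Equation (2) becomes
$$\big(\partial_\rho^2+\rho^{-1}\partial_\rho-m^2\rho^{-2}+\xi^2\big)(g-g_\infty)=F-F_\infty+m^2g_\infty\rho^{-2}.$$
Multiply by $\rho J_m(\xi\rho)$, where $J_m$ is the Bessel function, and integrate over $\rho>0$. The boundary terms at infinity vanish by (18).

There is also no contribution from the axis. To see this, integrate up to a finite radius with $e^{\kappa t}$ cut off smoothly at $|t|\sim j$. The boundary term at $\rho=0$ then vanishes by regularity. The cutoff error tends to zero as $j\to\infty$, by (18) and (19) with a larger exponent and the bound $\rho|J_m(\xi\rho)|\le C\rho^{m+1}$.

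Using $\int_0^\infty J_m(x)\,dx/x=1/m$, we arrive at
$$\frac{m\pi}{\cos(\pi\kappa/2)}=-\int_0^\infty\rho J_m(\xi\rho)\,(F-F_\infty)\,d\rho.\tag{20}$$
Because $F$ is cubic, Eqs. (18) and (19) with exponent $1/2$ bound it uniformly in $0<\kappa<1$. For $\rho\ge1$ we have $|F-F_\infty|\le C\rho^{-2}$, using $\|u-Q\|_\infty=O(\rho^{-2})$. For $\rho\le1$ we have $|F-F_\infty|\le C\rho^{-m}$, using $\|u\|_\infty=O(\rho^m)$.

Since $\int_0^\infty|J_m(x)|\,dx/x<\infty$, the right side of (20) stays bounded as $\kappa\to1$. The left side diverges, because $m\ne0$. This contradiction proves Theorem 2. In particular, the squared $H^1$ norm of $u-Q$ over the cylinder $\rho<R$ grows linearly with $R$.

It remains to examine stability. Write $\psi=e^{-iz/2}(\Psi+\zeta)$ with $\Psi=ue^{im\phi}$. The linearized equation $\zeta_z=\mathcal A\zeta$ is
$$2i\zeta_z+(1+\nabla_\perp^2-\partial_t^2)\zeta-4|\Psi|^2\zeta-2\Psi^2\bar\zeta=0.\tag{21}$$

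We first check that multiplication by $\Psi$ is bounded on $H^2(\mathbb R^3)$. By Theorem 2, $\eta=\sqrt\rho\,(u-Q)$ has $\|(\eta,\eta')\|_*$ bounded and $\|\eta''+L\eta\|_{H^1}=O(\rho^{-1/2})$. Hence $\mathcal N=\|L\eta\|^2+\langle L\eta',\eta'\rangle+C$ satisfies $\mathcal N'\le C\rho^{-1/2}\mathcal N^{1/2}$, so $\mathcal N=O(\rho)$. Thus $(u,u')$ is bounded in $H^2\times H^1$, and Eq. (2) bounds $u''$ in $L^2$. The $H^2$ norms of $\Psi$ on unit balls are therefore uniformly bounded, which suffices because $H^2(\mathbb R^3)$ is an algebra.

The growth comes from the snake instability of the background [8], for which we need an explicit rate. For $\Psi=Q$ and real $\alpha,\beta$, the function $\zeta=e^{\gamma z}\cos(x/\sqrt2)\,[\alpha(t)+i\beta(t)]$ solves Eq. (21) if
$$2\gamma\alpha=-\mathcal B\beta,\qquad 2\gamma\beta=(L-\tfrac12)\alpha,\qquad \mathcal B=-\partial_t^2+\tfrac12-2Q^2.$$
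On odd functions $\mathcal B\ge\frac12$. Eliminating $\beta$, we need a zero eigenvalue of
$$T_\gamma=L-\tfrac12+4\gamma^2\mathcal B^{-1}=\mathcal B+4\gamma^2\mathcal B^{-1}-4Q^2.$$
On odd functions, the essential spectrum of $T_\gamma$ lies in $[4\gamma,\infty)$, and $T_\gamma>0$ for $\gamma>1$. On the other hand, $\langle T_{1/4}Q_t,Q_t\rangle\le0$. By continuity, the bottom of the spectrum is a zero eigenvalue for some $\gamma\ge1/4$.

Place a packet of this mode far from the axis:
$$\zeta_0=\ell^{-1}\chi\Big(\frac{x-x_0}\ell,\frac y\ell\Big)\cos\frac x{\sqrt2}\,(\alpha+i\beta),\qquad 0\ne\chi\in C_c^\infty(\mathbb R^2;\mathbb R).$$
Let $x_0\to\infty$ and then $\ell\to\infty$. On the support, $\Psi-Q\to0$ uniformly. Hence $\|(\mathcal A-\gamma)\zeta_0\|_{L^2}\to0$, while $\|\zeta_0\|_{L^2}\ge\nu$ and $\|\zeta_0\|_{H^2}\le C$. Duhamel's formula in $L^2$ then gives $\|e^{z\mathcal A}\|_{H^2\to H^2}\ge\nu e^{\gamma z}$, with $\nu$ independent of $z$.

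The perturbation equation is locally well posed in $H^2$, and its flow over unit distance is $\zeta\mapsto e^{\mathcal A}\zeta+O(\|\zeta\|_{H^2}^2)$. The linear part has spectral radius at least $e^{1/4}$. Henry's theorem [18] states that the origin is Lyapunov unstable for any such map of a Banach space whose linear part has spectral radius greater than one. This proves Theorem 3. The growing packets are odd in $t$ and lie far from the core, which may explain their absence from the simulations of Ref. [10].

To summarize, the 3D dark-bright vortices proposed in Ref. [10] exist for $|m|=1,2,3$, with a free function in their core. For every nonzero vorticity, such a vortex must carry a $\rho^{-1/2}$ tail, the decay law of the Bessel components of an X wave, and it is unstable. For $|m|\ge4$ we have constructed stationary vortices whose far field has the energy of $n\ge1$ bright solitons, but we have not proved that $n=1$ can be attained. Profiles that are complex or not even in $t$ are not covered.
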